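\documentclass[]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sp}{\mathbf{Spaces}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\Ro}{\mathrm{R}}
\newcommand{\ho}{\mathrm{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oP}{\overline{P}}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Map}{Map}
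\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\gen}{genus}
\DeclareMathOperator{\hoco}{hocolim}

\begin{document}
\title[Classifying Spaces of Finite Higher Categories]{Classifying Spaces of Finite Higher Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classifying space $\B\C$ of a finite weak $n$-category is controlled, up to
nilpotence, by a finite $n$-groupoid $\G\C$: any map from $\B\C$ to a Postnikov piece factors
through $\G\C$ on each member of some finite open cover. No invertibility is assumed of the cells of
$\C$. We deduce that Quillen's $F$-isomorphism theorem extends from finite groups to all finite
categories and monoids, and has an analogue in every dimension. We also prove that a connected Postnikov piece with finite
fundamental group is the classifying space of a finite $n$-category if and only if it is an $n$-type with
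finite homotopy groups. Thus each categorical dimension produces new homotopy types, and
$\mathbb{CP}^\infty$ occurs in none. Similar conclusions hold for homotopy colimits of arbitrary diagrams over a finite category.
\end{abstract}

\maketitle

\section{Introduction and summary}

Classifying spaces turn categorical structures into homotopy types. For bicategories, the foundations
were laid by Carrasco, Cegarra and Garz\'on \cite{ccg}, who showed that ten different nerves lead to
one space $\B\C$ and extended to it Thomason's homotopy colimit theorem \cite{thomason}. Once the
construction is available, one wants to know which spaces it produces, and whether $\B\C$ retains
any trace of the dimension of $\C$. If $\C$ may be of any size, it retains none, since every connected space is
already the classifying space of a monoid \cite{mcduff}. This paper is about the same questions when
$\C$ has finitely many cells.

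Finite categories realize all finite complexes and the classifying spaces of all finite groups, and
their classifying spaces are closed under the homotopy colimits of finite diagrams of functors
\cite{thomason}. The last assertion also holds for bicategories \cite[Theorem 7.3]{ccg}. Non-invertible
endomorphisms produce less expected examples. A monoid with five elements has the $2$-sphere as its
classifying space \cite{fied}, and a finite category containing no nontrivial group can have
exponentially growing Betti numbers (Remark \ref{example}). For recent work on realization problems,
see \cite{benbassat,carcacia}. In the opposite direction, the available structure theory concerns
categories whose endomorphisms are invertible. It includes Quillen's theorem on the cohomology of finite groups
\cite{quillen}, its version for $p$-local finite groups \cite{blo}, and the decompositions of S\l omi\'nska
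\cite{slom}. Even among those categories, the cohomology ring need not be finitely generated modulo nilpotents \cite{xu}. We are
not aware of a comparable published theory for general finite categories or monoids, or for finite
bicategories.

Throughout, $n\geq 1$, and $n$-categories are weak. A \emph{finite $n$-groupoid} is the same thing as an $n$-type with
finitely many components and finite homotopy groups. A \emph{Postnikov piece} is a $q$-type for some
$q$. To each finite $n$-category $\C$ we attach a finite $n$-groupoid $\G\C$ and a map
$\iota:\G\C\to\B\C$. For a category, $\G\C$ is the groupoid of isomorphisms in the idempotent
completion $\Kar\C$. Our main result is the following covering theorem (Theorems \ref{groupoid} and \ref{covering}):

\begin{quote}{\em
For any finite $n$-category $\C$ and any map $f$ from $\B\C$ to a Postnikov piece, $\B\C$ has a finite
open cover on each member of which $f$ factors, up to homotopy, through $f\iota$. When $n=1$, the same
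holds with $f$ the identity of $\B\C$.}
\end{quote}

For instance, a finite category or monoid without nontrivial subgroups has a classifying space of
finite Lusternik--Schnirelmann category, although that space is in general infinite dimensional. We do not know
whether $f$ can be taken to be the identity when $n\geq 2$. None of the applications requires it.

The first application determines the mod $p$ cohomology ring up to nilpotents and $p$-th powers
(Theorems \ref{stable} and \ref{quillenthm}):

\begin{quote}{\em
For any finite $n$-category $\C$, restriction is an $F$-isomorphism from $H^*(\B\C;\F_p)$ to the ring of
stable elements of $H^*(\G\C;\F_p)$. For any finite category $\C$, the map
$$H^*(\B\C;\F_p)\longrightarrow \lim H^*(V;\F_p)$$
is a uniform $F$-isomorphism, the limit being taken over the actions of elementary abelian $p$-groups $V$ on
objects of $\Kar\C$.}
\end{quote}

When $\C$ is a group, this is Quillen's theorem. As in that case, it gives a combinatorial formula for the
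transcendence degree of the cohomology ring (Corollary \ref{dimension}).

The second application solves the realization problem for Postnikov pieces with finite fundamental group
(Theorem \ref{realization}):

\begin{quote}{\em
A connected Postnikov piece with finite fundamental group is the classifying space of a finite
$n$-category if and only if it is a finite $n$-groupoid.}
\end{quote}

This extends to finite $n$-categories the theorem of Serre \cite{serre} that a non-contractible, simply connected finite complex has
infinitely many nonzero homotopy groups. It shows that $K(\Z/p,n+1)$, which is the classifying space of a finite
$(n+1)$-category, is not that of any finite $n$-category. So the classes of spaces realized by finite
categories, bicategories, tricategories, and so on, increase strictly. It also gives a dichotomy for the
$K$-groups of a finite monoidal category (Remark \ref{monoidal}).

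The proofs stratify the twisted arrow category by Green's two-sided divisibility relation
\cite{green}. A stratum that contains no identity arrow can be moved into the earlier strata, and a stratum
that contains one is handled by an induction on Postnikov sections. The resulting bound resembles that of
the Harada--Sai lemma \cite{harada}. The passage from a finite join to an $F$-isomorphism follows ideas of Quillen \cite{quillen} and of Mathew,
Naumann and Noel \cite{mnn}, and the comparison of growth rates in Section 6 is Serre's method \cite{serre};
see also \cite{grodal}.

The paper is organized as follows. Section 2 fixes conventions. In Section 3 we construct $\G\C$ and prove that
it is a finite $n$-groupoid. Section 4 contains the main technical result, on spaces of factorizations of arrows.
The covering and $F$-isomorphism theorems are proved in Section 5, and the realization theorem in Section 6.
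Section 7 treats homotopy colimits.

\section{Preliminaries}

\subsection{Some facts concerning joins and genus}
Spaces are CW-complexes, considered up to homotopy, and $\Sp$ is their $\infty$-category. Limits and
colimits of spaces are homotopy limits and colimits. The Postnikov section $X\to\tau_cX$, $c\geq -1$, has
$c$-connected fibres; here $(-1)$-connected means non-empty, and $\tau_{-1}X$ is empty or a point. A
space is \emph{$\pi$-finite} if it is a finite $n$-groupoid for some $n$.

The \emph{join} $A*B$ is the pushout of $A\leftarrow A\times B\to B$. It is associative, and
$A^{*N}$ denotes the $N$-fold join, with $A^{*0}=\emptyset$. The join of two $c$-connected spaces is
$(2c+2)$-connected. Since products distribute over pushouts, there is a natural map
$(A*B)\times C\to A*(B\times C)$. Using it twice gives a natural map
\begin{equation}\label{joinmap}
(A*B)\times(A'*B')\longrightarrow A*A'*(B\times B').
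\end{equation}

All of this applies objectwise to functors $A:\T\to\Sp$ on a small $\infty$-category. A \emph{section} of $A$ is
a map to $A$ from the terminal functor, that is, a point of $\lim A$. A \emph{sieve} in $\T$ is a full
subcategory that contains the source of every arrow whose target it contains.

\begin{lemma}\label{glue}
Let $\U\subseteq\T$ be a sieve, and let $\V$ be the full subcategory on the remaining objects. If
$A,B:\T\to\Sp$ have sections over $\U$ and over $\V$ respectively, then $A*B$ has a section over $\T$.
\end{lemma}
\begin{proof}
Let $Q$ and $Q'$ be the left Kan extensions to $\T$ of the terminal functors on $\U$ and on $\V$. The sections
give maps $Q\to A$ and $Q'\to B$. The value of $Q$ is a point at each object of $\U$, and that of $Q'$ is a point at each object of
$\V$. Hence $Q*Q'$ is terminal.
\end{proof}

Given maps $f:W\to X$ and $g:Y\to X$, let $\gen(f;g)$ be the least number of open sets needed to cover $W$
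so that the restriction of $f$ to each of them factors through $g$ up to homotopy. The number
$\gen(g)=\gen(1_X;g)$ is the Schwarz genus of $g$ \cite{schwarz}; see also \cite{clapp}. We use four
standard properties.
\begin{itemize}
\item[(G1)] $\gen(hff';hg)\leq\gen(f;g)$ for all maps $f':W'\to W$ and $h:X\to X'$.
\item[(G2)] If $W$ is the pushout of $W_1\leftarrow W_0\to W_2$, then
$\gen(f;g)\leq\gen(f|_{W_1};g)+\gen(f|_{W_2};g)$.
\item[(G3)] Any pullback of $g$ has genus at most $\gen(g)$.
\item[(G4)] If $\gen(g)\leq N$, then every product of $N$ classes in the kernel of
$g^*:H^*(X;R)\to H^*(Y;R)$ is zero, for any commutative ring $R$.
\end{itemize}

\begin{lemma}\label{joingenus}
If $A:\T\to\Sp$ is such that $A^{*N}$ has a section, then the projection $g:\hoco_\T A\to\B\T$ to the classifying space of $\T$ has genus at
most $N$.
\end{lemma}
\begin{proof}
Let $f:\hoco_\T A^{*N}\to\B\T$ be the projection. By (G2) and induction, $\gen(f;g)\leq N$. The section
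gives a right inverse of $f$, so (G1) applies.
\end{proof}

\subsection{Some conventions on $\infty$-categories}
Our reference is \cite{htt}. We regard an $\infty$-category $\K$ as a complete Segal space. Thus
$\K(S)$ is the space of functors $S\to\K$, for $S$ a finite non-empty linear order, and
$\K_k=\K([k])$. The space $\K_0\simeq\bigsqcup_y\B\Aut(y)$ is the \emph{core} of $\K$. The realization of the
simplicial space is $\B\K$, and $\iota:\K_0\to\B\K$ is the canonical map. The homotopy category is $\ho\K$.

Functors $A:\T\to\Sp$ correspond to left fibrations over $\T$. These are the maps of simplicial spaces
$\mathcal A\to\T$ for which the initial vertex induces equivalences
$\mathcal A_k\simeq\mathcal A_0\times_{\T_0}\T_k$ \cite{rasekh}. We call $\mathcal A$ the \emph{total category} of
$A$. Its classifying space is $\hoco_\T A$.

The idempotent completion $\Kar\K$ is the $\infty$-category of retracts of representable presheaves on $\K$.
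The functor $\Kar$ preserves finite products, and on ordinary categories it is the usual Karoubi envelope.
Restriction identifies functors $\Kar\K\to\Sp$ with functors $\K\to\Sp$ \cite[\S 5.1.4]{htt}. It therefore
preserves their colimits, and in particular $\B\K\simeq\B\Kar\K$.

For $q\geq0$, we write $\K\to\K^{(q)}$ for the functor obtained by applying $\tau_q$ to the mapping spaces. It is
universal among functors to $\infty$-categories whose mapping spaces are $q$-types. In particular, every map from
$\B\K$ to a $(q+1)$-type factors through $\B\K^{(q)}$.

\subsection{The classifying space of an $n$-category}
A $0$-category is a set, and an \emph{$n$-category} is an $\infty$-category enriched in $(n-1)$-categories
\cite[\S 6.1]{gh}. Categories, bicategories and strict $n$-categories all provide examples. A set is finite in the usual sense, and an $n$-category $\C$ is
\emph{finite} if it has finitely many objects up to equivalence and every $\C(x,y)$ is finite.

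The classifying space $\B\C$ and the space of objects $\C^\simeq$ are defined by induction. For a set, both
are the set itself. For $n\geq1$, changing the enrichment gives $\infty$-categories $\Lo\C$ and $\Ro\C$, with the objects of
$\C$ and with mapping spaces $\B\C(x,y)$ and $\C(x,y)^\simeq$ respectively. One puts
$$\B\C=\B\Lo\C,\qquad \C^\simeq=(\Ro\C)_0.$$
These constructions preserve finite products. The natural map $\C^\simeq\to\B\C$ is surjective on components,
so there is a functor $\Ro\C\to\Lo\C$ which is essentially surjective and full on homotopy categories.

Explicitly, $\B\C$ is the realization of the simplicial space
\begin{equation}\label{bar}
[k]\mapsto\bigsqcup_{x_0,\dots,x_k}\B\C(x_0,x_1)\times\cdots\times\B\C(x_{k-1},x_k),
\end{equation}
where the $x_i$ run through any set of objects that meets every equivalence class. For a bicategory this is the
realization of the Segal nerve, so $\B\C$ is the classifying space of \cite[Theorem 6.1]{ccg}.

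If $\C$ is finite, induction on $n$ shows that $\C^\simeq$ is $\pi$-finite. By (\ref{bar}), it also shows that $\B\C$
is of finite type, that is, equivalent to a CW-complex with finitely many cells in each dimension.

\section{The $n$-groupoid of retracts of a finite $n$-category}

\begin{definition}
An $\infty$-category $\K$ is {\em admissible} if $\ho\K$ is equivalent to a finite category in which all
idempotents split. For an $n$-category $\C$ we put
$$\widehat\C=\Kar\Lo\C,\qquad\G\C=\widehat\C_0,$$
and we write $\iota:\G\C\to\B\widehat\C\simeq\B\C$ for the canonical map.
\end{definition}

\begin{theorem}\label{groupoid}
If $\C$ is a finite $n$-category, then $\widehat\C$ is admissible and $\G\C$ is a finite $n$-groupoid.
\end{theorem}

Neither assertion is formal when $n\geq2$. Homotopy idempotents need not split \cite{fh}, and any finite complex can occur as a mapping space
of $\widehat\C$. We need one lemma for each.

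\begin{lemma}\label{split}
If the mapping spaces of an $\infty$-category $\K$ are $\pi$-finite, then every idempotent of $\ho\K$ splits in
$\ho\Kar\K$.
\end{lemma}
\begin{proof}
First let $Z$ be a $\pi$-finite space and $f:Z\to Z$ a map with $f^2\simeq f$. Let $Z'$ be the limit of
$\cdots\to Z\to Z$ and $Z''$ the colimit of $Z\to Z\to\cdots$, all maps being $f$. We claim that the composite
$Z'\to Z\to Z''$ is an equivalence. Towers of finite groups have trivial $\lim^1$, so both $\pi_0Z'$ and $\pi_0Z''$ are
identified with the image of $\pi_0f$. A point of $Z'$ gives points $z_j$, $j\in\Z$, in one component of $Z$, and
paths from $f(z_j)$ to $z_{j+1}$. It thus gives a doubly infinite sequence of finite groups $\pi_k(Z,z_j)$. As
$f^2\simeq f$, the transition maps and the composites of two consecutive ones all have images of the same order.
So each transition map carries the image of the preceding one bijectively onto its own image. The limit and the
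colimit of the sequence are both identified with these images, which proves the claim.

Now let $e:x\to x$ be idempotent in $\ho\K$, and form the corresponding limit and colimit in presheaves. By the claim they are the same
presheaf $y$, and we obtain $i:y\to x$ and $r:x\to y$ with $ri\simeq1$ and $re\simeq r$. Evaluating at $x$, the
description of $\pi_0Z'$ shows that $e\simeq ic$ for some $c:x\to y$. Hence
$ir\simeq ire\simeq iric\simeq e$.
\end{proof}

The second lemma is a categorical relative of Stong's results on finite $H$-spaces \cite{stong}.

\begin{lemma}\label{tensor}
Let $H$ be a non-empty finite category in which idempotents split, and let $\otimes:H\times H\to H$ be a functor
which is associative up to natural isomorphism. There is an object $e$ such that $e\otimes f\otimes e$ is
invertible for every arrow $f$.
\end{lemma}
\begin{proof}
The isomorphism classes of objects form a finite semigroup $S$. Choose an idempotent $e\in S$ for which $eSe$ is as
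small as possible. The finite monoid $eSe$ then has no idempotent other than $e$, so it is a group. Let $k\geq2$ be
a multiple of its order, and put $T=e\otimes-\otimes e$.

We first show that $T$ inverts every endomorphism $h$ of $e$. Some power of $h$ is an idempotent, which splits as $ir$ through
an object $y$. The object $b=Ty$ is a retract of $Te\cong e$. Tensoring, we see that $b^{\otimes(j+1)}$ is a retract of
$b^{\otimes j}$ for $j\geq 1$, so $e\cong b^{\otimes k}$ is a retract of $b$. Thus $\End(b)$ and $\End(Te)$ have the same
cardinality, and the injection $\varphi\mapsto Ti\circ\varphi\circ Tr$ between them is onto. It follows that $Ti$ is
invertible. So $T(ir)=1$, and $Th$ is invertible.

Now let $f$ be any arrow, and put $g=Tf:a\to b$. There are isomorphisms of arrows
$e\otimes g\cong g\cong g\otimes e$. The source and target of $g^{\otimes k}$ are isomorphic to $e$, so
$g^{\otimes k}\cong T(g^{\otimes k})$ is invertible. From
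$$g^{\otimes k}=(g\otimes b^{\otimes(k-1)})\circ(a\otimes g^{\otimes(k-1)})
=(b\otimes g^{\otimes(k-1)})\circ(g\otimes a^{\otimes(k-1)})$$
we see that $g\otimes b^{\otimes(k-1)}$ is a split epimorphism and that $g\otimes a^{\otimes(k-1)}$ is a split
monomorphism. Tensoring them on the right with $b$ and with $a$ respectively shows that $g\otimes e\cong g$ is both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groupoid}]
An idempotent of $\ho\Lo\C$ lifts to an endomorphism in the essentially finite category $\ho\Ro\C$. After passing to a
power, we may suppose that the lift is idempotent. It splits in $\ho\Kar\Ro\C$ by Lemma \ref{split}, so the
given idempotent splits in $\ho\widehat\C$. Therefore $\ho\widehat\C$ is the Karoubi envelope of $\ho\Lo\C$, and
$\widehat\C$ is admissible.

It remains to prove that, for each object $y$ of $\widehat\C$, the identity component $Y$ of $\Map(y,y)$ is a finite
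$(n-1)$-groupoid. We use induction on $n$, the case $n=1$ being clear. Choose an object $x$ of $\C$ and maps
$i:y\to x$ and $r:x\to y$ with $ri\simeq1$. Let $\M=\Kar\Lo\C(x,x)$. By induction, $\M$ is admissible and $\M_0$ is a
finite $(n-1)$-groupoid. Composition in $\C$ induces a product $\otimes$ on $\M$, associative up to equivalence,
which induces composition on $\B\M\simeq\Map(x,x)$.

Let $\M'\subseteq\M$ be the connected component corresponding to $ir$. It is closed under retracts, and it is closed under
$\otimes$ because $ir$ is idempotent. Lemma \ref{tensor}, applied to $\ho\M'$, gives an object $e$ of $\M'$ such
that the functor $e\otimes-\otimes e:\M'\to\M$ factors through the core $\M_0$. As a point of $\Map(x,x)$, this $e$ is
homotopic to $ir$. Hence the composite
$$Y\xrightarrow{\ \varphi\mapsto i\varphi r\ }\B\M'\xrightarrow{\ \psi\mapsto e\psi e\ }\B\M'
\xrightarrow{\ \psi\mapsto r\psi i\ }Y$$
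is homotopic to the identity. Its middle map factors through a component of $\M_0$. So $Y$ is a retract of a finite
$(n-1)$-groupoid, and is itself one.
\end{proof}

\section{The factorization number of an $\infty$-category}

We describe simplicial spaces by giving their value at a variable object $P=[k]$ of $\Delta$. The opposite order is
$\oP$, juxtaposition denotes ordinal sum, and the letters $m,m',m''$ denote one-point orders. We use the same letters for the objects
placed at those points.

The twisted arrow $\infty$-category of $\K$ is
$$\T=\Tw\K:\quad P\mapsto\K(\oP P).$$
Its objects are the arrows of $\K$, and a morphism $u\to u'$ is a decomposition $u'\simeq bua$. It is the total category of the
functor $\Map:\K^{\mathrm{op}}\times\K\to\Sp$; see \cite[\S 5.2.1]{ha}, where the opposite orientation is used. The target functor
$t:\Tw\K\to\K$ is therefore a cocartesian fibration, with weakly contractible fibres $(\K_{/y})^{\mathrm{op}}$. Each
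fibre is reflective in the corresponding comma category $t\downarrow y$, so $t$ is initial by \cite[Theorem 4.1.3.1]{htt}.
Consequently, for any $\infty$-category $\K$ and any $A:\K\to\Sp$,
\begin{equation}\label{initial}
\B\Tw\K\simeq\B\K,\qquad \lim A\simeq\lim At.
\end{equation}

By the Segal condition, $\K(\oP mP)\to\K(\oP P)$ is a left fibration. We denote the corresponding functor by
$$E:\T\to\Sp.$$
Thus $E(u)$ is the space of factorizations $x\to m\to y$ of $u:x\to y$. Evaluation at $m$ maps the total category of $E$ to
the space $\K_0$. The fibres $(\K_{/m})^{\mathrm{op}}\times\K_{m/}$ have initial objects, and the degeneracies provide a section.
Hence
\begin{equation}\label{colimE}
\hoco_\T E\simeq\K_0,
\end{equation}
and the projection $\hoco_\T E\to\B\T$ is identified with $\iota:\K_0\to\B\K$.

\begin{definition}
The {\em factorization number} $\nu(\K)\leq\infty$ is the least $N$ such that $E^{*N}$ has a section.
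\end{definition}

To build sections we use the twisted arrow construction twice. We have
$$\Tw\T:\quad P\mapsto\K(\oP P\oP P).$$
Restriction to the first two summands, to the last two, and to the first and the last gives three functors
$\alpha,\beta,t:\Tw\T\to\T$. They carry a decomposition $u'\simeq bua$ to $a$, to $b$ and to $u'$ respectively, and $t$
is the target functor of $\T$. By the Segal condition, the total categories of $E\alpha$ and $E\beta$ are
$\K(\oP mP\oP P)$ and $\K(\oP P\oP m'P)$. Forgetting the two middle summands $P\oP$ therefore defines maps
\begin{equation}\label{margins}
E\alpha\xrightarrow{\ \lambda\ }Et\xleftarrow{\ \rho\ }E\beta.
\end{equation}
They express the fact that a factorization of $a$, or of $b$, gives one of $bua$.

\begin{lemma}\label{agree}
A point of $E\alpha\times E\beta$ determines an arrow $m\to m'$. On the subfunctor where this arrow is invertible, the
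two maps $\lambda\,\mathrm{pr}_1$ and $\rho\,\mathrm{pr}_2$ to $Et$ are homotopic.
\end{lemma}
\begin{proof}
The total category of $E\alpha\times E\beta$ is $\K(\oP mP\oP m'P)$. Let $E_2:\T\to\Sp$ be the functor with total category
$\K(\oP mm'P)$. The two maps in question are obtained by composing one map $E\alpha\times E\beta\to E_2t$ with the maps
$E_2\to E$ that forget $m'$ and $m$ respectively. These forgetful maps have a common right inverse, the degeneracy
$E\to E_2$. Since $\K$ is complete, the degeneracy is an equivalence onto the subfunctor where $m\to m'$ is invertible. So the
forgetful maps are homotopic on that subfunctor.
\end{proof}

Suppose now that $\K$ is admissible. For arrows $u$ and $u'$, write $u\preceq u'$ if there is a morphism $u\to u'$ in $\T$,
that is, if $u'=bua$ in $\ho\K$ for some $a$ and $b$. This preorder has finitely many equivalence classes. The
\emph{height} of $u$ is the largest $h$ for which there is a strictly increasing chain $u_1\prec\dots\prec u_h=u$. If $u\preceq u'$ and
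the two arrows have the same height, then also $u'\preceq u$. The height of an object is that of its identity, and the
height of $\K$ is the largest height of an arrow. We call an arrow \emph{regular} if it factors through an object of its own
height. Every arrow of height $1$ is regular.

\begin{lemma}\label{green}
Let $\K$ be admissible. In $\ho\K$:
\begin{enumerate}
\item[(i)] If $u$, $b$ and $bua$ have the same height, then $u$ is regular.
\item[(ii)] If $u=ir$ is a factorization through an object $m$ of the same height as $u$, then $r$ is a split epimorphism and
$i$ is a split monomorphism.
\item[(iii)] An arrow of the same height as both its source and its target is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $bua\preceq u$, we can write $u=cbua'$, and hence $u=(cb)^ku(a')^k$ for all $k\geq1$. Choose $k$ so that $(cb)^k$ is
idempotent, and split it through an object $m$. Then $b\preceq(cb)^k\preceq1_m\preceq u$. So $u$ factors through $m$, and $m$ has the
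height of $u$.

(ii) As $u\preceq1_m$, we have $1_m=(ci)(ra)$ for some $a$ and $c$. The monoid $\End(m)$ is finite, so $ci$ and $ra$ are invertible.

(iii) Apply (ii) to the two trivial factorizations of the arrow.
\end{proof}

\begin{theorem}\label{descent}
Let $\K$ be an admissible $\infty$-category whose mapping spaces are $q$-types for some $q$. Then $\nu(\K)$ is finite. If
$\K$ is an ordinary category of height $d$, then $\nu(\K)\leq2^{d-1}$.
\end{theorem}
\begin{proof}
Let $\T_{\leq h}\subseteq\T$ be the sieve of arrows of height at most $h$. Suppose that $E^{*N}$ has a section over
$\T_{\leq h-1}$; for $h=1$ this holds with $N=0$. We shall find a section of some join power of $E$ over $\T_{\leq h}$.

Let $\V$ and $\W$ be the full subcategories of $\T$ on the regular and on the non-regular arrows of height $h$. There are no
morphisms between $\V$ and $\W$ in either direction. Let $\U$ be the full subcategory on the objects of $\T_{\leq h-1}$ and
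$\W$. Then $\T_{\leq h-1}$ is a sieve in $\U$, and $\U$ is a sieve in $\T_{\leq h}$.

\smallskip
\emph{Step 1: the non-regular arrows.} By Lemma \ref{green}(i), $\beta$ maps $\Tw\W$ into $\T_{\leq h-1}$. Hence
$(E\beta)^{*N}$ has a section over $\Tw\W$, and applying $\rho$ gives a section of $(Et)^{*N}$. By (\ref{initial}) for $\W$, the
functor $E^{*N}$ has a section over $\W$. Lemma \ref{glue} now gives a section of $E^{*2N}$ over $\U$.

\smallskip
\emph{Step 2: factorizations through objects of height $h$.} On $\T_{\leq h}$, let $\Phi\subseteq E$ be the subfunctor of
factorizations whose middle object has height $h$. The functors $\alpha,\beta,t$ map $\Tw\T_{\leq h}$ into $\T_{\leq h}$, and the
maps (\ref{margins}) restrict to $\Phi\alpha\to\Phi t\leftarrow\Phi\beta$. We claim that for each $c\geq-1$ there is a map
\begin{equation}\label{gain}
\tau_c\Phi\alpha\times\tau_c\Phi\beta\longrightarrow\tau_{c+1}\Phi t
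\end{equation}
of functors on $\Tw\T_{\leq h}$.

At a point of $\Phi\alpha\times\Phi\beta$, the objects $m$ and $m'$ have height $h$, and the arrow $m\to m'$ is a factor of an
arrow of height at most $h$. By Lemma \ref{green}(iii) it is invertible. So, by Lemma \ref{agree}, the two maps
$\Phi\alpha\times\Phi\beta\to\Phi t$ are homotopic. Let $Q$ be the pushout of
$$\Phi\alpha\times\tau_c\Phi\beta\longleftarrow\Phi\alpha\times\Phi\beta\longrightarrow\tau_c\Phi\alpha\times\Phi\beta.$$
The map $\lambda\,\mathrm{pr}_1$ on the left term and the map $\rho\,\mathrm{pr}_2$ on the right term then define a map $Q\to\Phi t$. On the other hand, the fibres of
$Q\to\tau_c\Phi\alpha\times\tau_c\Phi\beta$ are joins of two $c$-connected spaces. They are $(2c+2)$-connected, and
$2c+2\geq c+1$, so this map becomes an equivalence after applying $\tau_{c+1}$. This gives (\ref{gain}).

\smallskip
\emph{Step 3: induction on Postnikov sections.} We show that for every $c\geq-1$ there is an $M$ such that $E^{*M}*\tau_c\Phi$ has
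a section over $\T_{\leq h}$. On $\V$ the functor $\Phi$ has non-empty values, so $\tau_{-1}\Phi$ has a section there. The case
$c=-1$ thus follows from Step 1 and Lemma \ref{glue}.

Given a section for $c$, compose it with $\alpha$ and with $\beta$ and use (\ref{joinmap}). This gives a section over
$\Tw\T_{\leq h}$ of
$$(E\alpha)^{*M}*(E\beta)^{*M}*(\tau_c\Phi\alpha\times\tau_c\Phi\beta).$$
By (\ref{margins}) and (\ref{gain}), this functor maps to $(E^{*2M}*\tau_{c+1}\Phi)t$. By (\ref{initial}), we obtain a section of
$E^{*2M}*\tau_{c+1}\Phi$ over $\T_{\leq h}$.

Each space $E(u)$ maps to the $(q+1)$-type $\K_0$ with fibres that are $q$-types. Hence $\tau_{q+1}\Phi=\Phi\subseteq E$, and the
case $c=q+1$ gives a section of a join power of $E$ over $\T_{\leq h}$. Since $\K$ has finite height, $\nu(\K)$ is finite.

\smallskip
Finally, let $\K$ be an ordinary category. A factorization as a split epimorphism followed by a split monomorphism is unique up
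to unique isomorphism. By Lemma \ref{green}(ii), $\Phi$ is therefore terminal on $\V$, and $E$ has a section over $\V$. Together with
Step 1, this gives a section of $E^{*\max(N,1)}$ over $\V\sqcup\W$. By Lemma \ref{glue} and induction, $E^{*2^{h-1}}$ has a section over
$\T_{\leq h}$.
\end{proof}

\section{The covering and $F$-isomorphism theorems}

In this section $p$ is a prime, and cohomology has coefficients in $\F_p$ unless stated otherwise. A map of
graded-commutative $\F_p$-algebras is an \emph{$F$-isomorphism} if every homogeneous element of its kernel is nilpotent and
every homogeneous element of its target has a $p^k$-th power in the image for some $k$. It is \emph{uniform} if the exponents can be
chosen independently of the elements.

For an $\infty$-category $\K$, the ring of \emph{stable elements} is
$$\St(\K)=\{x\in H^*(\K_0)\mid d_0^*x=d_1^*x\ \text{in}\ H^*(\K_1)\}.$$
It contains the image of $\iota^*$.

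\begin{proposition}\label{consequences}
If $\nu(\K)\leq N<\infty$, then $\iota:\K_0\to\B\K$ has genus at most $N$, and $\iota^*:H^*(\B\K)\to\St(\K)$ is a uniform
$F$-isomorphism, with exponents depending only on $N$ and $p$.
\end{proposition}
\begin{proof}
The bound on the genus follows from Lemma \ref{joingenus} and (\ref{colimE}). By (G4), the $N$-th power of the kernel of $\iota^*$ is zero.

Let $x\in\St(\K)$ be homogeneous. If $p$ and the degree of $x$ are both odd, then $x^p=0$. So we may suppose that $p=2$ or that the degree
is even, and then taking $p$-th powers is additive on the classes considered below. For $A:\T\to\Sp$, write $H^*(A)=H^*(\hoco_\T A)$, so that
$x\in H^*(E)$. Say that $y\in H^*(A)$ is \emph{adapted} to $x$ if $y$ and $x$ have the same image in $H^*(A\times E)$.

We first show that $x^{p^k}$ is adapted to itself when $p^k\geq N$. Let $\D$ be the total category of $E\times E$. Its two middle objects define
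maps $m,m':\B\D\to\K_0$, and we must show that $\delta=m^*x-m'^*x$ satisfies $\delta^N=0$. By (\ref{initial}) we may work in $\Tw\D$, which is given by
$$P\mapsto\K(\oP Pm\oP P)\times_{\K(\oP P\oP P)}\K(\oP Pm'\oP P).$$
Let $E'$ be the composite of $\Tw\D\to\Tw\T$ with $E\beta$. Its total category is obtained by inserting a further object $m''$ between the last two summands.
That total category maps to $\K_1$ in two ways, by the arrows $m\to m''$ and $m'\to m''$. Since $x$ is stable, we have
$m^*x=m''^*x=m'^*x$ there, so $\delta$ vanishes on $\hoco E'$. The functor $E'^{*N}$ has a section, because $E^{*N}$ has one. By Lemma
\ref{joingenus} and (G4), $\delta^N=0$.

Replacing $x$ by $x^{p^k}$, we may suppose that $x$ is adapted to itself. Its powers then have the same property. Suppose that $y\in H^*(A)$ is adapted to $x$. By
the Mayer--Vietoris sequence, some $y'\in H^*(A*E)$ restricts to $y$ and to $x$. The functor $(A*E)\times E$ is a pushout of
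$A\times E$ and $E\times E$, and the class $\mathrm{pr}_1^*y'-\mathrm{pr}_2^*x$ vanishes on both. Its square is therefore zero,
and $y'^p$ is adapted to $x^p$. Starting from $A=E$, we obtain a class in $H^*(E^{*N})$ adapted to $x^{p^{N-1}}$. Pull it back along a
section of $E^{*N}$. The result is a class in $H^*(\B\K)$ whose restriction to $\K_0$ is $x^{p^{N-1}}$.
\end{proof}

\begin{theorem}\label{covering}
Let $\C$ be a finite $n$-category. For every map $f$ from $\B\C$ to a Postnikov piece, $\gen(f;f\iota)$ is finite. If $n=1$,
then $\iota:\G\C\to\B\C$ has genus at most $2^{d-1}$, where $d$ is the height of $\Kar\C$.
\end{theorem}
\begin{proof}
Choose $q\geq n$ such that the target of $f$ is a $q$-type, and put $\K=\widehat\C^{(q)}$. By Theorem \ref{groupoid}, $\K$ is admissible and
the map $\G\C\to\K_0$ is an equivalence. By Theorem \ref{descent} and Proposition \ref{consequences}, the map $\G\C\to\B\K$ has finite
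genus. As $f$ factors through $\B\K$, the first assertion follows from (G1). For the second, use $\K=\Kar\C$.
\end{proof}

\begin{theorem}\label{stable}
Let $\C$ be a finite $n$-category.
\begin{enumerate}
\item[(i)] For any commutative ring $R$, every class in $H^i(\B\C;R)$ that vanishes on $\G\C$ is nilpotent.
\item[(ii)] The map $\iota^*:H^*(\B\C)\to\St(\widehat\C)\subseteq H^*(\G\C)$ is an $F$-isomorphism. It is uniform if $n=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a degree $i$, choose $q\geq\max(i,n)$, and put $\K=\widehat\C^{(q)}$ as before. Every class of degree $i$ on $\B\C$ comes from $\B\K$, so
(i) follows from (G4). The map $\widehat\C_1\to\K_1$ has $q$-connected fibres, so it is injective on $H^i$. A class of degree $i$ in $\St(\widehat\C)$ therefore lies
in $\St(\K)$. By Proposition \ref{consequences}, some $p^k$-th power of it extends to $\B\K$, and hence to $\B\C$. When $n=1$, we have
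$\K=\widehat\C$ for every $q$.
\end{proof}

\begin{corollary}
If $\C$ is a finite $n$-category, then every class of positive degree in $H^*(\B\C;\mathbb Q)$ is nilpotent, and the same holds in
$H^*(\B\C;\F_p)$ for all but finitely many $p$. In particular, no finite $n$-category has as its classifying space
$\mathbb{CP}^\infty$, or $\Omega S^k$ with $k\geq2$, or $\B\Gamma$ with $\Gamma$ a compact Lie group of positive dimension.
\end{corollary}
\begin{proof}
The $\pi$-finite space $\G\C$ has no cohomology in positive degrees with these coefficients. Each of the spaces listed has a non-nilpotent
rational class of positive degree.
\end{proof}

For the rest of the section, $\C$ is a finite category. Consider pairs $(V,y)$, where $V$ is an elementary abelian $p$-group and $y$ is an object of
$\Kar\C$ with an action of $V$, not necessarily faithful. A morphism $(V,y)\to(V',y')$ consists of a homomorphism $\mu:V\to V'$ and a
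$\mu$-equivariant arrow $y\to y'$, not necessarily invertible. Let $\mathcal A_p(\C)$ be the resulting category.

\begin{theorem}\label{quillenthm}
For every finite category $\C$, restriction is a uniform $F$-isomorphism
$$H^*(\B\C)\longrightarrow\lim_{(V,y)\in\mathcal A_p(\C)^{\mathrm{op}}}H^*(V).$$
\end{theorem}
\begin{proof}
Quillen's theorem \cite[Theorems 6.2 and 7.1]{quillen} says that, for a finite group $\Gamma$, restriction is a uniform $F$-isomorphism from $H^*(\Gamma)$ to the
limit of the rings $H^*(V)$, taken over the elementary abelian $p$-subgroups of $\Gamma$ with inclusions and conjugations as morphisms. Put $\K=\Kar\C$. The spaces $\K_0$ and $\K_1$ are finite
groupoids, so that theorem applies to each of their components.

A class in the kernel of our map restricts to a nilpotent class on $\K_0$, and so is nilpotent by Theorem \ref{stable}. Given a homogeneous element of
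the limit, some $p^k$-th power of it is induced by a class $z\in H^*(\K_0)$. A map $\B V\to\K_1$ is the same as an equivariant arrow
between two objects with $V$-action. Hence $d_0^*z-d_1^*z$ vanishes along every such map, and is nilpotent. So some $p^{k'}$-th power of $z$ is stable,
and Theorem \ref{stable} applies. All the exponents used are bounded independently of the classes.
\end{proof}

Let $S(V)$ be the set of connected components of the category of objects of $\Kar\C$ with $V$-action. It is a contravariant functor of $V$. The
limit in Theorem \ref{quillenthm} is the ring of families of classes $x_s\in H^*(V)$, for $s\in S(V)$, that are natural in $V$. Following the approach of
\cite{hls}, call $s\in S(V)$ \emph{essential} if $s=\mu^*s'$ implies that $\mu$ is injective.

\begin{corollary}\label{dimension}
The largest number of homogeneous generators of a polynomial subalgebra of $H^*(\B\C)$ equals the largest rank $r$ of a group $V$ such that $S(V)$ has
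an essential element.
\end{corollary}
\begin{proof}
Every element of $S(U)$ is the pullback of an essential one along a surjection. Essential elements are represented by faithful actions, so there
are finitely many up to isomorphism. Thus $H^*(\B\C)$ maps, with nil kernel, to a finite product of rings $H^*(V)/\mathrm{nil}$, each of which is polynomial in at
most $r$ variables. A polynomial subalgebra is a domain, so it embeds in one factor. This gives the upper bound.

Conversely, let $s\in S(V)$ be essential, with $V$ of rank $r\geq1$. Suppose that $\pi^*s=\pi'^*s$ for two surjections $\pi,\pi':U\to V$. For every section $\sigma$ of $\pi$ we have
$s=(\pi'\sigma)^*s$, so $\pi'\sigma$ is injective. It follows that $\pi$ and $\pi'$ have the same kernel. Let $f$ be a homogeneous $GL(V)$-invariant
element of the polynomial part of $H^*(V)$ that vanishes on all proper subgroups. For $s'\in S(U)$ we can then define $x_{s'}=\pi^*f$ if $s'=\pi^*s$ for a
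surjection $\pi$, and $x_{s'}=0$ otherwise.

We check naturality with respect to $\mu:U'\to U$. Suppose first that $\mu^*s'=\pi'^*s$ with $\pi'$ onto, and let $\sigma$ be a section of $\pi'$. Write $s'=\pi^*s''$ with
$s''$ essential and $\pi$ onto. Then $s=(\pi\mu\sigma)^*s''$, so $\pi\mu\sigma$ is injective, and it is bijective because $r$ is maximal. We may thus take
$s''=s$. As $\pi\mu$ is onto, $x_{\mu^*s'}=(\pi\mu)^*f=\mu^*x_{s'}$. In the remaining case $x_{\mu^*s'}=0$. Then either $x_{s'}=0$, or
$x_{s'}=\pi^*f$ with $\pi\mu$ not onto, and in both cases $\mu^*x_{s'}=0$.

The admissible choices of $f$ include the top Dickson invariant and its products with the other $r-1$ Dickson invariants. These $r$ elements are algebraically independent. By Theorem
\ref{quillenthm}, suitable powers of them are restrictions of classes on $\B\C$.
\end{proof}

\begin{remark}\label{example}
The nilpotent part of the cohomology can be large. Let $M$ be the monoid $\{1,a_1,\dots,a_r,0\}$ with zero in which $a_ia_j=0$. Let it act on
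$X=\{1,0\}$, with every element other than $1$ acting as zero. The bar construction $B(X,M,X)$ is the nerve of a finite category $\C$ with four objects, whose
endomorphism monoids embed in $M$. As $\Z M\cong\Z\times A$ with $A=\Z[a_1,\dots,a_r]/(a_ia_j)$, we have
$$H_k(\B\C;\Z)\cong\mathrm{Tor}_k^A(\Z,\Z)\cong\Z^{r^k}\qquad(k\geq1).$$
Nevertheless $\G\C$ is discrete, so $\B\C$ has finite Lusternik--Schnirelmann category by Theorem \ref{covering}.
\end{remark}

\section{The realization theorem for Postnikov pieces}

\begin{theorem}\label{realization}
Let $X$ be a connected Postnikov piece with finite fundamental group. Then $X$ is the classifying space of a finite $n$-category if and only if
$\pi_iX$ is finite for $i\leq n$ and zero for $i>n$.
\end{theorem}

The proof compares rates of growth. For a graded $\F_p$-vector space $A$, put $w(A,D)=\sum_{i\leq D}\dim A^i$. For a space $Y$, put
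$w(Y,D)=w(H^*(Y;\F_p),D)$.

\begin{lemma}\label{growth}
\begin{enumerate}
\item[(i)] Let $k\geq0$, and let $Y$ be either a finite $k$-groupoid or a connected simple $k$-type with finitely generated homotopy groups. Then
$\log w(Y,D)=O((\log D)^k)$.
\item[(ii)] Let $k\geq1$, and let $Y$ be $K(\Z/p,k)$ or, for $p$ odd, $K(\Z,k+1)$. Then $H^*(Y;\F_p)$ contains a graded polynomial subalgebra $A$ such that
$\log w(A,D)\geq c(\log D)^k$ for some $c>0$ and all large $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Serre and Cartan \cite{serre,cartan}, $H^*(K(\Z/p,k);\F_p)$ is a free graded-commutative algebra, which for $p=2$ means polynomial. Its generators are obtained by applying admissible Steenrod monomials to the fundamental
class, and they can be indexed as follows. For $p=2$, they correspond to the sequences of natural numbers $(e_1,e_2,\dots)$ with $\sum e_i<k$, and have degree
$k+\sum e_i(2^i-1)$. For $p$ odd, they correspond to the sequences $(\varepsilon_0,e_1,\varepsilon_1,e_2,\dots)$ with $\varepsilon_i\in\{0,1\}$ and
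$\sum_{i\geq1}(2e_i+\varepsilon_i)<k$, and have degree
$$k+\sum_{i\geq0}\varepsilon_i(2p^i-1)+\sum_{i\geq1}e_i(2p^i-2).$$
The space $K(\Z/p^j,k)$ has the same Poincar\'e series as $K(\Z/p,k)$. For $K(\Z,k)$, $k\geq2$, one discards the monomials that end in a Bockstein. For $p$ odd, these correspond to the sequences
whose last nonzero entry is an $\varepsilon_i$.

(i) In each case there are $O((\log D)^{k-1})$ generators of degree at most $D$, and each has exponent at most $D$ in a monomial of degree at most $D$. This proves
the bound for Eilenberg--Mac Lane spaces of finitely generated abelian groups. The Serre spectral sequences of the Postnikov tower extend it to simple spaces. For a connected finite $k$-groupoid with $k\geq 1$, the transfer
reduces us to the case where $\pi_1$ is a $p$-group. The universal cover is then reached by finitely many regular $\Z/p$-coverings $Y'\to Y$, and each of these satisfies
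$w(Y,D)\leq(D+1)\,w(Y',D)$.

(ii) We exhibit a polynomial generator for each set $J\subseteq\{1,\dots,L\}$ with $k-1$ elements. For $K(\Z/2,k)$, put $e_i=1$ for $i\in J$. For $K(\Z/p,k)$ with $p$ odd, put
$\varepsilon_i=1$ for $i\in J$. For $K(\Z,k+1)$, put $e_i=1$ at the largest element of $J$, if there is one, and $\varepsilon_i=1$ at the others. For $p$ odd, choose $\varepsilon_0$ so that the
degree is even. All other entries are zero. These generators have degree $O(p^L)$. So there are $g$ polynomial generators of degree at most $D^{1/3}$, where $g$ has
the order of $(\log D)^{k-1}$. For large $D$, the monomials in them with all exponents at most $D^{1/3}$ have degree at most $D$, and there are at least $D^{g/3}$ such monomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
A finite $n$-groupoid is a finite $n$-category and is its own classifying space, so the condition is sufficient.

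Conversely, let $X\simeq\B\C$. Applying Theorem \ref{covering} to the identity of $X$ shows that $\G\C\to X$ has finite genus. By (G3), we may replace $X$ by
its universal cover. Then $X$ is simply connected and of finite type, so its homotopy groups are finitely generated, and there is a map $Y\to X$ of finite
genus with $Y$ a finite $n$-groupoid. For any map $X'\to X$, put $Y'=Y\times_XX'$. By (G3) and (G4), the kernel of $H^*(X';\F_p)\to H^*(Y';\F_p)$ is nilpotent. Hence
\begin{equation}\label{compare}
w(A,D)\leq w(Y',D)\quad\text{for every graded polynomial subalgebra }A\subseteq H^*(X';\F_p).
\end{equation}

Suppose that some $\pi_mX$ is infinite, and take the largest such $m$; then $m\geq2$. Let $p$ be an odd prime that divides neither the order of a homotopy group of $Y$ nor the order of the
torsion of a homotopy group of $X$. Let $X'$ be the $(m-1)$-connected cover of $X$. It has the mod $p$ cohomology of $K(\Z^j,m)$ for some $j\geq1$, so it has a
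polynomial subalgebra $A$ with $\log w(A,D)\geq c(\log D)^{m-1}$. The fibre $F=\Omega\tau_{m-1}X$ of $Y'\to Y$ is a connected simple $(m-2)$-type with finitely generated homotopy groups. By the choice of $p$, the space $Y$
has no cohomology in positive degrees with coefficients in local systems of $\F_p$-vector spaces. So $w(Y',D)\leq|\pi_0Y|\,w(F,D)$, and
$\log w(Y',D)=O((\log D)^{m-2})$. This contradicts (\ref{compare}). Hence $X$ is $\pi$-finite.

Suppose next that the last nonzero homotopy group of $X$ is $\pi_mX$ with $m>n$. Choose a prime $p$ and a map $X'=K(\Z/p,m)\to X$ that is injective on $\pi_m$. The fibre of this map
is a finite $(m-1)$-groupoid. So is $Y$, and therefore so is $Y'$. Lemma \ref{growth} gives $\log w(Y',D)=O((\log D)^{m-1})$, and also a polynomial subalgebra $A$ with
$\log w(A,D)\geq c(\log D)^m$. This again contradicts (\ref{compare}).
\end{proof}

\begin{corollary}
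\begin{enumerate}
\item[(i)] For $m\geq2$ and $A$ a nonzero abelian group, $K(A,m)$ is the classifying space of a finite $n$-category if and only if $A$ is finite and $m\leq n$.
\item[(ii)] If $\Gamma$ is a torsion-free group and $K(\Gamma,1)$ is the classifying space of a finite $n$-category, then $\Gamma$ has finite cohomological dimension.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is a case of Theorem \ref{realization}. In (ii), every map from a finite $n$-groupoid to $K(\Gamma,1)$ is null-homotopic. By Theorem \ref{covering}, $K(\Gamma,1)$ has finite
Lusternik--Schnirelmann category, and this bounds the cohomological dimension of $\Gamma$ \cite{eg}.
\end{proof}

\begin{remark}\label{monoidal}
Let $\M$ be a finite monoidal category and $\C$ its delooping bicategory. The $K$-groups of $\M$ are $K_i\M=\pi_{i+1}\B\C$; see \cite[Remark 3.3]{ccg}. The group $K_0\M$ is
the group completion of a finite monoid, so it is finite. By Theorem \ref{realization} there are only two possibilities: \emph{either $K_1\M$ is finite and $K_i\M=0$ for
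all $i\geq2$, or $K_i\M\neq0$ for infinitely many $i$.}

If $\M$ is braided, the first holds. Indeed, $\widehat\C$ is then monoidal, and Lemma \ref{tensor} gives an object $e$ such that $e\otimes-\otimes e$ factors through $\G\C$. Since
$\B\C$ is a connected $H$-space, this functor induces a map homotopic to the identity. So $\B\C$ is a retract of the finite $2$-groupoid $\G\C$.
\end{remark}

\section{Homotopy colimits over finite categories}

Theorem \ref{descent} produces a section over the twisted arrow category itself, and not only over its classifying space. For this reason it applies to every diagram of a given
finite shape, with no finiteness assumption on the diagram.

\begin{theorem}\label{hct}
Let $I$ be a finite category, and let $d$ be the height of $\Kar I$. Let $X:I\to\Sp$ be any diagram, and extend it to $\Kar I$.
\begin{enumerate}
\item[(i)] The map from the sum of the Borel constructions
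$$\bigsqcup_yX(y)_{h\Aut(y)}\longrightarrow\hoco_IX,$$
where $y$ runs through the isomorphism classes of objects of $\Kar I$, has genus at most $2^{d-1}$.
\item[(ii)] If the prime $p$ divides the order of none of the groups $\Aut(y)$, then
$$H^*(\hoco_IX;\F_p)\longrightarrow\lim_{i\in I^{\mathrm{op}}}H^*(X(i);\F_p)$$
is a uniform $F$-isomorphism, with exponents depending only on $d$ and $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\K=\Kar I$, and let $\D\to\K$ be the left fibration corresponding to $X$, so that $\B\D\simeq\hoco_IX$. For every linear order $S$, evaluation at the least element gives
$\D(S)\simeq\D_0\times_{\K_0}\K(S)$. Hence
$$\D(\oP mP)\simeq\D(\oP P)\times_{\K(\oP P)}\K(\oP mP).$$
So the functor of factorizations of $\D$ is the composite of that of $\K$ with $\Tw\D\to\Tw\K$. By Theorem \ref{descent}, $\nu(\D)\leq\nu(\K)\leq2^{d-1}$. The source of the map in (i)
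is $\D_0$, so (i) follows from Proposition \ref{consequences}.

The space $\D_1$ is the sum of the spaces $X(y)_{h\Aut(u)}$, where $u:y\to y'$ runs through the isomorphism classes of arrows of $\K$ and
$\Aut(u)\subseteq\Aut(y)\times\Aut(y')$. Under the hypothesis of (ii), the mod $p$ cohomology of each Borel construction in $\D_0$ and in $\D_1$ is the corresponding ring of invariants.
Therefore
$$\St(\D)=\lim_{y\in\K^{\mathrm{op}}}H^*(X(y);\F_p)=\lim_{i\in I^{\mathrm{op}}}H^*(X(i);\F_p),$$
and (ii) also follows from Proposition \ref{consequences}.
\end{proof}

\begin{remark}
Let $\C:I^{\mathrm{op}}\to\mathbf{Bicat}$ be a diagram of bicategories of any size, with $I$ finite. By \cite[Theorems 6.1 and 7.3]{ccg}, the classifying space of the Grothendieck
construction $\int_I\C$ is the homotopy colimit of the spaces $\B\C_i$, so Theorem \ref{hct} applies to it. Suppose, for example, that no endomorphism monoid of $I$ contains a nontrivial group. Then
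$H^*(\B\!\int_I\C;\F_p)$ is $F$-isomorphic to $\lim_iH^*(\B\C_i;\F_p)$ for every $p$, and $\B\!\int_I\C$ has finite Lusternik--Schnirelmann category whenever all the $\B\C_i$ do. By
Remark \ref{example}, such a category $I$ can have infinite cohomological dimension.
\end{remark}

\end{document}
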